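\documentclass[12pt]{amsart}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}
\theoremstyle{plain}
   \newtheorem{theorem}{Theorem}[section]
   \newtheorem{proposition}[theorem]{Proposition}
   \newtheorem{lemma}[theorem]{Lemma}
   \newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
   \newtheorem*{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\End}{\operatorname{End}}
\newcommand{\inv}{\operatorname{inv}}
\begin{document}
\title[A cyclic vector and the $q$-Schur--Weyl duality]
{A cyclic vector for products of $q$-symmetric powers and
the $q$-Schur--Weyl duality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We give a short proof of the $q$-Schur--Weyl duality on $V^{\otimes p}$
under the condition $[p]! \ne 0$.
The main step is to show that a tensor product of $q$-symmetric powers of $V$
is generated over $U_q(\mathfrak{gl}(V))$ by one monomial.
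This follows from three applications of the Leibniz rule
for the Chevalley generators.
The same fact also yields the semisimplicity
needed for the double commutant theorem.
\end{abstract}
\maketitle
%
%
\section{Introduction}
%
%
This paper gives an elementary proof of the $q$-Schur--Weyl duality:
if $[p]! \ne 0$, then the images of $U_q(\mathfrak{gl}(V))$
and of the Iwahori--Hecke algebra $H_p(q)$ in $\End(V^{\otimes p})$
are the commutants of each other.
Here $V = \mathbb{C}^n$, the integers $n$ and $p$ are arbitrary,
and $q$ may be a root of unity.

Let us first review the earlier proofs.
The duality is due to Jimbo \cite{J}; see also \cite{H} and \cite{Z}.
One approach, going back to \cite{BLM},
uses multiplication formulas for a basis of the $q$-Schur algebra
and a triangularity argument.
With divided powers, the duality extends to all roots of unity (\cite{DPS}).
Another approach compares dimensions.
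The recent version in \cite[Section~3]{DGM} is brief,
but it rests on the classification of the simple modules of both algebras
and on the classical Schur--Weyl duality.
The proof closest to ours is that of Itoh \cite{I}.
He recovers an operator commuting with $H_p(q)$ from its values on the monomials
$e^{\lambda} = e_1^{\lambda_1} \cdots e_n^{\lambda_n}$.
To see that this operator comes from $U_q(\mathfrak{gl}(V))$,
he constructs an extension of the tensor algebra and derivations on it,
finds their commutation relations,
and expresses the quantum root vectors in terms of them.

We also start from the values on the monomials $e^{\lambda}$,
but we replace these constructions by the equality
\begin{equation}\label{eq:key}
   U_q(\mathfrak{gl}(V)) \, e^{\lambda}
   = S^{\lambda_1} \otimes \cdots \otimes S^{\lambda_n},
\end{equation}
where $S^m$ is the space of $q$-symmetric tensors of degree $m$.
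An operator commuting with $H_p(q)$ must send $e^{\lambda}$ into the right-hand side.
Hence it agrees with an element of $U_q(\mathfrak{gl}(V))$ at $e^{\lambda}$,
and therefore on the whole weight space $H_p(q) e^{\lambda}$.

The equality (\ref{eq:key}) is also a consequence of the known duality.
Our contribution is its direct proof in Section~\ref{sec:cyclic},
which takes a few lines.
We need no auxiliary algebra, no root vectors, no basis of the commutant,
and no classification of simple modules.
The only real calculation is a geometric sum (Lemma~\ref{lem:action}).

Sections~\ref{sec:actions}--\ref{sec:cyclic} and~\ref{sec:duality}
form a complete proof if one quotes, as \cite{I} does,
the double commutant theorem and the semisimplicity of $H_p(q)$.
The optional Section~\ref{sec:semisimplicity} shows that
(\ref{eq:key}) makes the second quotation unnecessary.
%
%
\section{Definition of the two actions}
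\label{sec:actions}
%
%
Let us fix the notation; the actions are those of \cite{J} and \cite{I}.
We take $q \in \mathbb{C} \smallsetminus \{0, \pm 1\}$,
as the definition of $U_q(\mathfrak{gl}(V))$ requires,
together with a square root $q^{1/2}$. We put
$$
   [k] = \frac{q^k - q^{-k}}{q - q^{-1}} = \sum_{c=1}^k q^{2c-k-1}, \qquad
   [k]! = [1][2] \cdots [k].
$$
Except in the last paragraph of the paper, we assume $[p]! \ne 0$.

Let $e_1,\ldots,e_n$ be the standard basis of $V$.
For a word $J = (j_1,\ldots,j_m)$ in the letters $1,\ldots,n$,
we write $e_J = e_{j_1} \cdots e_{j_m} \in V^{\otimes m}$,
denoting the tensor product of vectors by juxtaposition.
The \textit{weight} of $J$ is $\lambda = (\lambda_1,\ldots,\lambda_n)$,
where $\lambda_i$ counts the letters $i$ in $J$.
The $e_J$ of weight $\lambda$ span the \textit{weight space} $M_{\lambda}$,
which contains
$$
   e^{\lambda} = e_1^{\lambda_1} \cdots e_n^{\lambda_n}.
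$$

The generator $t_r$ $(1 \leq r < m)$ of $H_m(q)$ acts
on the $r$th and $(r+1)$th factors of $V^{\otimes m}$ by the operator
\begin{equation}\label{eq:t}
   t \, e_i e_j =
   \begin{cases}
      q e_i e_i, & i = j, \\
      e_j e_i, & i > j, \\
      e_j e_i + (q - q^{-1}) e_i e_j, & i < j.
   \end{cases}
\end{equation}
This operator preserves weights and satisfies $(t-q)(t+q^{-1}) = 0$.

The algebra $U = U_q(\mathfrak{gl}(V))$ has generators
$E_i$, $F_i$ $(1 \leq i < n)$ and $K_i^{\pm 1/2}$ $(1 \leq i \leq n)$,
written $\hat{e}_i$, $\hat{f}_i$ and $q^{\pm \varepsilon_i/2}$ in \cite{I}.
The element $K_i^{\pm 1/2}$ acts on $M_{\lambda}$ by $q^{\pm \lambda_i/2}$,
and the others act on $V^{\otimes m}$ by
\begin{equation}\label{eq:EF}
\begin{aligned}
   E_i &\mapsto \sum_{r=1}^m
   \kappa_i^{\otimes (r-1)} \otimes E_{i,i+1} \otimes (\kappa_i^{-1})^{\otimes (m-r)}, \\
   F_i &\mapsto \sum_{r=1}^m
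   \kappa_i^{\otimes (r-1)} \otimes E_{i+1,i} \otimes (\kappa_i^{-1})^{\otimes (m-r)}.
\end{aligned}
\end{equation}
Here $E_{ij}$ is the matrix unit,
and $\kappa_i e_j = q^{(\delta_{ij} - \delta_{i+1,j})/2} e_j$.
Thus $E_i$ changes one letter $i+1$ into $i$,
and kills $e_J$ if $J$ has no letter $i+1$.
Likewise $F_i$ changes one letter $i$ into $i+1$,
and kills $e_J$ if $J$ has no letter $i$.
We denote the representations of $H_p(q)$ and $U$ on $V^{\otimes p}$
by $\rho$ and $\pi$.
The word ``submodule'' always refers to $U$.

Two facts can be read off from (\ref{eq:EF}).
The first is the \textit{Leibniz rule}:
for weight vectors $u$, $w$ and $X \in \{E_i, F_i\}$, we have
\begin{equation}\label{eq:Leibniz}
   X(uw) = a \, (Xu) w + b \, u (Xw)
   \quad \text{with nonzero scalars $a$ and $b$}.
\end{equation}
The second concerns the symmetric bilinear form
for which the $e_J$ are orthonormal.
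The operators $E_i$ and $F_i$ are transposes of each other,
and $K_i^{\pm 1/2}$ is diagonal.
Hence the orthogonal complement of a submodule is a submodule.

\begin{lemma}\label{lem:weight}\sl
   For every weight $\lambda$ of $V^{\otimes p}$, we have the following. \\
   \textnormal{(1)}
   The projection $P_{\lambda}$ onto $M_{\lambda}$ along the other weight spaces
   lies in $\pi(U)$. \\
   \textnormal{(2)}
   $M_{\lambda} = H_p(q) e^{\lambda}$.
\end{lemma}

\begin{proof}
(1) Since $[p]! \ne 0$, the numbers $1,q,\ldots,q^p$ are distinct.
By Lagrange interpolation, $P_{\lambda}$ is a polynomial in $\pi(K_1),\ldots,\pi(K_n)$.

(2) If $j_r < j_{r+1}$, then $t_r^{-1}$ acts on $e_J$
by exchanging these two letters.
Every word is reached from its increasing rearrangement by such exchanges.
\end{proof}

The argument for (1) also shows that, in degrees $m \leq p$,
submodules are spanned by weight vectors
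and their homomorphisms preserve weights.
%
%
\section{The $q$-symmetric tensors}
\label{sec:symmetric}
%
%
In this section we describe the action of $U$ on the space
$$
   S^m = \{ \varphi \in V^{\otimes m} \mid
   t_r \varphi = q \varphi \text{ for } 1 \leq r < m \}.
$$
In particular $S^0 = \mathbb{C}$ and $S^1 = V$.
For $i<j$, formula (\ref{eq:t}) shows that
$t - q$ kills $a e_i e_j + b e_j e_i$ exactly when $b = q^{-1} a$.
Therefore $S^m$ has a basis with one vector for each weight $\mu$ of $V^{\otimes m}$:
$$
   s_{\mu} = \sum_{J \text{ of weight } \mu} q^{-\inv(J)} e_J, \qquad
   \inv(J) = \# \{ (r,r') \mid r < r',\ j_r > j_{r'} \}.
$$
Let $\alpha_i \in \mathbb{Z}^n$ have entries $1$ and $-1$
in the places $i$ and $i+1$, and $0$ elsewhere.
We put $s_{\nu} = 0$ if $\nu$ has a negative entry.

\begin{lemma}\label{lem:action}\sl
   We have
   \begin{alignat*}{2}
      E_i s_{\mu} &= q^{(\nu_{i+1} - \nu_i + 1)/2} \, [\nu_i] \, s_{\nu}
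      &\qquad &\text{with $\nu = \mu + \alpha_i$}, \\
      F_i s_{\mu} &= q^{(\nu_i - \nu_{i+1} + 1)/2} \, [\nu_{i+1}] \, s_{\nu}
      &\qquad &\text{with $\nu = \mu - \alpha_i$}.
   \end{alignat*}
   In particular, $S^m$ is a submodule of $V^{\otimes m}$.
\end{lemma}

\begin{proof}
Both sides of the first formula vanish if $\mu_{i+1} = 0$.
Otherwise, fix a word $J$ of weight $\nu = \mu + \alpha_i$.
The coefficient of $e_J$ in $E_i s_{\mu}$ comes from the words $J_c$
$(1 \leq c \leq \nu_i)$,
where $J_c$ is obtained by changing the $c$th letter $i$ of $J$ into $i+1$.
If $d$ letters $i+1$ stand to the left of that place, then
$$
   \inv(J_c) = \inv(J) - d + (\nu_i - c),
$$
and the coefficient of $e_J$ in $E_i e_{J_c}$ is
$$
   q^{((c-1) - d)/2} \, q^{((\nu_{i+1} - d) - (\nu_i - c))/2}.
$$
When we multiply this by $q^{-\inv(J_c)}$, the number $d$ cancels, and we obtain
$$
   q^{-\inv(J)} \, q^{(\nu_{i+1} - \nu_i + 1)/2} \, q^{2c - \nu_i - 1}.
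$$
Summing over $c$ gives the first formula.

For the second, reverse all words and replace each letter $j$ by $n+1-j$.
This involution preserves $\inv$ and exchanges $F_i$ with $E_{n-i}$.
\end{proof}

For $1 \leq k \leq n$, consider the generators that move letters away from $k$:
$$
   G_k = \{ E_1,\ldots,E_{k-1}, F_k,\ldots,F_{n-1} \}.
$$
For any set $G$ of $E_i$'s and $F_i$'s,
let $\langle G \rangle$ be the unital subalgebra generated by $G$.

\begin{corollary}\label{cor:one factor}\sl
   For $m \leq p$, we have $\langle G_k \rangle e_k^m = S^m$.
\end{corollary}

\begin{proof}
The product $E_j \cdots E_{k-1}$ changes one letter $k$ into $j<k$,
and $F_{j-1} \cdots F_k$ changes one letter $k$ into $j>k$.
Starting from $e_k^m$, we can thus reach a multiple of any $s_{\mu}$.
By Lemma~\ref{lem:action} this multiple is nonzero,
because $[1],\ldots,[m]$ are nonzero.
\end{proof}

We also recover the following observation of Jimbo.

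\begin{corollary}\label{cor:commute}\sl
   The actions $\rho$ and $\pi$ commute.
\end{corollary}

\begin{proof}
We may assume $p \geq 2$, so that $q \ne -q^{-1}$.
The operator $t$ preserves weights, and so commutes with $\kappa_i \otimes \kappa_i$.
By (\ref{eq:EF}), it is then enough to work on $V \otimes V$.
There $t - q$ is a symmetric matrix with kernel $S^2$,
so its image is $(S^2)^{\perp}$.
On this image $t$ acts by $-q^{-1}$.
Hence $V \otimes V$ is the direct sum of the submodules $S^2$ and $(S^2)^{\perp}$,
and $t$ is a scalar on each of them.
\end{proof}
%
%
\section{A cyclic vector}
\label{sec:cyclic}
%
%
We now come to the main step.
We put $S^{\lambda} = S^{\lambda_1} \otimes \cdots \otimes S^{\lambda_n}$.

\begin{proposition}\label{prop:cyclic}\sl
   For every weight $\lambda$ of $V^{\otimes p}$,
   we have $U e^{\lambda} = S^{\lambda}$.
\end{proposition}

The proof uses the following lemma, which lets a generator act
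on one tensor factor alone whenever it preserves the other factor.

\begin{lemma}\label{lem:one side}\sl
   Let $A \subset V^{\otimes l}$ and $B \subset V^{\otimes m}$
   be subspaces spanned by weight vectors,
   and let $W$ be a submodule containing $A \otimes B$.
   Let $G$ be a set of $E_i$'s and $F_i$'s.
   If $G$ preserves $A$, then $A \otimes \langle G \rangle B \subset W$.
   If $G$ preserves $B$, then $\langle G \rangle A \otimes B \subset W$.
\end{lemma}

\begin{proof}
Suppose that $G$ preserves $A$.
For $X \in G$ and weight vectors $u \in A$, $w \in B$,
both $X(uw)$ and $(Xu)w$ lie in $W$.
By (\ref{eq:Leibniz}), so does $u(Xw)$.
Thus $A \otimes XB \subset W$, and we can repeat the argument with $XB$ in place of $B$.
The second assertion is symmetric.
\end{proof}

\begin{proof}[Proof of Proposition~\textsl{\ref{prop:cyclic}}]
Corollary~\ref{cor:one factor} gives $U e_1^{\lambda_1} = S^{\lambda_1}$.
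For $2 \leq k \leq n$, we put
$$
   u = e_1^{\lambda_1} \cdots e_{k-1}^{\lambda_{k-1}}, \qquad
   w = e_k^{\lambda_k}, \qquad
   W = U(uw).
$$
By induction on $k$, it suffices to show $W = Uu \otimes S^{\lambda_k}$.
The right-hand side is a submodule containing $uw$, so it contains $W$.
For the other inclusion, we apply Lemma~\ref{lem:one side} three times.

First, $E_1,\ldots,E_{k-2}$ kill $w$. Hence
$$
   A \otimes \mathbb{C} w \subset W, \qquad
   \text{where } A = \langle E_1,\ldots,E_{k-2} \rangle u.
$$

Second, only the letters $1,\ldots,k-1$ occur in $A$,
so $E_{k-1}$ and $F_k,\ldots,F_{n-1}$ kill $A$.
Thus $G_k$ preserves $A$, and by Corollary~\ref{cor:one factor} we have
$$
   \mathbb{C} u \otimes S^{\lambda_k} \subset A \otimes \langle G_k \rangle w \subset W.
$$

Third, all $E_i$ and $F_i$ preserve $S^{\lambda_k}$,
and they generate $Uu$ from the weight vector $u$.
Hence $Uu \otimes S^{\lambda_k} \subset W$.
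\end{proof}

\begin{remark}
   Lemma~\ref{lem:one side} is a standard device.
   It underlies the fact that the product of a lowest weight vector
   and a highest weight vector generates the tensor product
   of the two modules (see \cite[Chapter~23]{L}).
   For related cyclicity results on quantum affine algebras, see \cite{AK} and \cite{C}.
\end{remark}
%
%
\section{Semisimplicity}
\label{sec:semisimplicity}
%
%
The algebra $H_p(q)$ is known to be semisimple when $[p]! \ne 0$ (\cite{GU}),
and this implies the next proposition.
A reader who accepts that result can go on to Section~\ref{sec:duality}.
Here we deduce the proposition from Proposition~\ref{prop:cyclic} instead.

\begin{proposition}\label{prop:semisimple}\sl
   The algebra $\rho(H_p(q))$ is semisimple.
\end{proposition}

We first treat $U$, using the usual contravariant form argument
of highest weight theory.

\begin{lemma}\label{lem:semisimple}\sl
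   The $U$-module $V^{\otimes p}$ is semisimple.
\end{lemma}

\begin{proof}
For $m \leq p$, a nonzero submodule of $S^m$ contains some $s_{\mu}$,
and hence contains $e_1^m$ by Lemma~\ref{lem:action}.
As $e_1^m$ is not orthogonal to itself, we have $S^m \cap (S^m)^{\perp} = 0$.
So the bilinear form is nondegenerate on $S^m$, and therefore on each $S^{\lambda}$.

By Lemma~\ref{lem:weight}, Corollary~\ref{cor:commute} and Proposition~\ref{prop:cyclic},
the module $U M_{\mu} = H_p(q) S^{\mu}$ is a sum of homomorphic images of $S^{\mu}$.
Thus it suffices to show that each $S^{\lambda}$ is semisimple.
We use downward induction on $\lambda$ in the lexicographic order.

Let $N$ be the submodule generated by the vectors of $S^{\lambda}$
of weights $> \lambda$.
It lies in $\sum_{\mu > \lambda} U M_{\mu}$, so it is semisimple by induction.
Let $L$ be the orthogonal complement of $N$ in $S^{\lambda}$.
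The form is nondegenerate on each weight space of $S^{\lambda}$,
so $L$ has no weight $> \lambda$.
Therefore a $U$-linear projection of $N$ onto $N \cap L$ kills the generators of $N$.
This shows $N \cap L = 0$, and so $S^{\lambda} = N \oplus L$.

Let $v$ be the component of $e^{\lambda}$ in $L$.
Then $v \in M_{\lambda}$, all $E_i$ kill $v$,
and $L = Uv$ by Proposition~\ref{prop:cyclic}.
By a defining relation of $U$,
the commutator $E_i F_j - F_j E_i$ is a scalar on each weight space.
Hence $L = \langle F_1,\ldots,F_{n-1} \rangle v$,
and $L \cap M_{\lambda} = \mathbb{C} v$.
A proper submodule of $L$ thus does not have the weight $\lambda$.
It is then orthogonal to $v$, hence to $Uv = L$, hence to $S^{\lambda}$,
and so it is zero.
Thus $L$ is simple or zero, and $S^{\lambda}$ is semisimple.
\end{proof}

\begin{proof}[Proof of Proposition~\textsl{\ref{prop:semisimple}}]
For $n \geq p$ we use a familiar argument (compare \cite[Section~6]{BW}).
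By Proposition~\ref{prop:cyclic}, the vector $e_1 \cdots e_p$ generates $V^{\otimes p}$.
A $U$-endomorphism $g$ of $V^{\otimes p}$ preserves weights,
so by Lemma~\ref{lem:weight}~(2) it agrees with some $\rho(h)$ at this vector.
Hence $g = \rho(h)$.
Thus $\rho(H_p(q))$ is the endomorphism algebra of a semisimple module,
and is semisimple.

For $n < p$, the space $V^{\otimes p}$ is an $H_p(q)$-stable subspace
of $(\mathbb{C}^p)^{\otimes p}$.
So $\rho(H_p(q))$ is a quotient of the semisimple algebra obtained for $n = p$.
\end{proof}
%
%
\section{$q$-Schur--Weyl duality}
\label{sec:duality}
%
%
We can now prove the duality in the form stated in \cite[Theorem~6.1]{I}.

\begin{theorem}\label{thm:duality}\sl
   If $[p]! \ne 0$, then
   $$
      \End(V^{\otimes p})^{\rho(H_p(q))} = \pi(U_q(\mathfrak{gl}(V))), \qquad
      \End(V^{\otimes p})^{\pi(U_q(\mathfrak{gl}(V)))} = \rho(H_p(q)).
   $$
\end{theorem}

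Here a superscript indicates the commutant.

\begin{proof}
By Corollary~\ref{cor:commute}, $\pi(U)$ commutes with $\rho(H_p(q))$.
Conversely, let $f$ commute with $\rho(H_p(q))$, and fix a weight $\lambda$.
The space $S^{\lambda}$ is the common kernel of the operators $t_r - q$,
where $r$ runs over the indices such that the $r$th and $(r+1)$th letters
of $e^{\lambda}$ are equal.
Hence $f$ preserves $S^{\lambda}$.
By Proposition~\ref{prop:cyclic}, there is $x_{\lambda} \in U$ with
$$
   f(e^{\lambda}) = \pi(x_{\lambda}) e^{\lambda}.
$$
Both $f$ and $\pi(x_{\lambda})$ commute with $\rho(H_p(q))$,
so they agree on $H_p(q) e^{\lambda} = M_{\lambda}$.
By Lemma~\ref{lem:weight}~(1), we conclude that
$$
   f = \sum_{\lambda} \pi(x_{\lambda}) P_{\lambda} \in \pi(U).
$$
This proves the first equality.

The double commutant theorem (\cite{GW}) says that
a semisimple unital subalgebra of $\End(W)$, with $W$ finite dimensional,
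is the commutant of its commutant.
By Proposition~\ref{prop:semisimple} it applies to $\rho(H_p(q))$,
so the second equality follows from the first.
\end{proof}

\begin{remark}
   Nothing special to $\mathbb{C}$ was used.
   With Section~\ref{sec:semisimplicity}, the proof works over any field
   containing $q^{1/2} \ne 0$ with $q^2 \ne 1$ and $[p]! \ne 0$.
\end{remark}

Finally, Lemma~\ref{lem:action}, whose proof does not use $[p]! \ne 0$,
shows that this condition is necessary when $n \geq 2$.
Suppose that $[l] = 0$ with $1 \leq l \leq p$.
Then the $s_{\mu} \in S^p$ with $\mu_n < l$ span a submodule,
which contains $e_1^p$ but not $e_n^p$.
The operator sending $e_1^p$ to $e_n^p$ and all other $e_J$ to $0$
is therefore not in $\pi(U)$, although it commutes with $\rho(H_p(q))$.
%
%
\end{document}
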